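\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsfonts}
\usepackage{indentfirst}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{Theorem}{Theorem}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\T}{\mathbb T}
\newcommand{\QID}{\mathcal Q}
\newcommand{\lng}{\langle}
\newcommand{\rng}{\rangle}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Arg}{Arg}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{The closure of the class of quasi-infinitely divisible
multivariate probability laws}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Limits of quasi-infinitely divisible laws on $\R^d$ are described. We prove that a
law is a weak limit of such laws if and only if its characteristic function has a
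continuous odd argument outside its zero set. For absolutely continuous laws the same
condition describes the limits in total variation. A criterion for approximation in
total variation is also obtained for arbitrary discrete laws.
\end{abstract}

\section{Introduction}

Let $F$ be a probability law on $\R^d$ and let
\[
f(t):=\int_{\R^d}e^{i\lng t,x\rng}F(dx),\quad t\in\R^d,
\]
be its characteristic function. The law $F$ is \textit{quasi-infinitely divisible} if
$f$ is a quotient of two infinitely divisible characteristic functions. Equivalently
(see \cite[Theorem 2.2]{BKL}),
\begin{equation}\label{Levy}
f(t)=\exp\biggl\{i\lng t,\gamma\rng-\tfrac12\lng t,\Sigma t\rng+
\int_{\R^d}\Bigl(e^{i\lng t,x\rng}-1-\tfrac{i\lng t,x\rng}{1+\lng x,x\rng}\Bigr)
\nu(dx)\biggr\},
\end{equation}
where $\gamma\in\R^d$, $\Sigma$ is a real symmetric matrix, and $\nu$ is a difference
of two L\'evy measures. We write $\QID_d$ for the class of these laws and
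$\overline{\QID}_d$ for its closure under weak convergence. Convolutions and linear
images of quasi-infinitely divisible laws are quasi-infinitely divisible.

A weak limit of infinitely divisible laws is infinitely divisible. Once signed L\'evy
measures are allowed, many more limits appear, and it is a basic problem to find them.
Lindner, Pan, and Sato \cite{LPS} solved it for $d=1$: every law is a limit.
Passeggeri conjectured the same for all $d$ (see the account in \cite{Kutlu}), and the
question was posed again in \cite[Open Question 5.4]{BKL}. Kutlu \cite{Kutlu}
disproved the conjecture. These results can be summarized as follows.

\begin{Theorem}\label{th:known}
The class $\QID_d$ is weakly dense among the laws on $\R^d$ if and only if $d=1$.
\end{Theorem}

Kutlu's counterexample is the characteristic function
$\frac13(e^{it_1}+e^{it_2}+e^{i(t_1+t_2)})$, which is not a locally uniform limit of
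continuous functions without zeros. Later Khartov \cite{KhTV} studied total variation
on the real line. He showed that absolutely continuous laws and lattice laws are limits
of laws from $\QID_1$, while some discrete non-lattice laws are not. To our knowledge,
neither the class $\overline{\QID}_d$ for $d\geqslant2$ nor the class of discrete
limits in variation, even for $d=1$, has been described.

We will use the following criterion. It is due to Berger and Lindner \cite{BL} for
laws on $\Z^d$ and to Alexeev and Khartov \cite[Theorem 3]{AK} for general discrete
laws on $\R^d$.

\begin{Theorem}\label{th:AK}
A discrete law on $\R^d$ with characteristic function $f$ belongs to $\QID_d$ if and
only if $\inf_t|f(t)|>0$. In this case
\[
f(t)=\exp\Bigl\{i\lng t,\gamma\rng+\sum_u c_u\bigl(e^{i\lng t,u\rng}-1\bigr)\Bigr\},
\]
where $\gamma\in\R^d$, $u$ runs over a countable subset of $\R^d$, $c_u\in\R$, and
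$\sum_u|c_u|<\infty$.
\end{Theorem}

In this paper we determine $\overline{\QID}_d$ for every $d$, with no assumptions on
the law. We also find all absolutely continuous laws and all discrete laws that are
limits of $\QID_d$ in variation. Section~2 states these results. Section~3 contains
the analytic tools, the main one being a theorem on removing the zeros of an absolutely
convergent Fourier series. The proofs are given in Section~4.

\section{Main results}

Let $E=-E$ be a set on which $f$ does not vanish. An \textit{odd argument} of $f$ on
$E$ is a continuous function $\theta\colon E\to\R$ such that
\[
f(t)=|f(t)|e^{i\theta(t)},\qquad \theta(-t)=-\theta(t),\qquad t\in E.
\]
We denote by $\|F-G\|$ the total variation of the signed measure $F-G$.

\begin{Theorem}\label{th:weak}
Let $F$ be any law on $\R^d$, with characteristic function $f$. Then the conditions
below are equivalent:
\begin{enumerate}
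\item[$(a)$] $F\in\overline{\QID}_d$;
\item[$(b)$] $F$ is a weak limit of finitely supported laws from $\QID_d$;
\item[$(c)$] $F$ is a weak limit of laws whose characteristic functions have no zeros;
\item[$(d)$] $f$ has an odd argument on the set $\{t\in\R^d\colon f(t)\ne0\}$.
\end{enumerate}
If $F$ is absolutely continuous, they are also equivalent to
\begin{enumerate}
\item[$(e)$] $\|F-G_n\|\to0$ for some absolutely continuous $G_n\in\QID_d$.
\end{enumerate}
\end{Theorem}

The argument in $(d)$ may be unbounded, and nothing is required of it near the zeros
of $f$. For $d=1$ the components of $\{f\ne0\}$ are intervals, and only the one
containing $0$ is symmetric. So $(d)$ always holds, in agreement with \cite{LPS} and
\cite{KhTV}.

For $d\geqslant2$ condition $(d)$ can fail in two ways. First, $f$ may wind around
the origin along a closed path, as in Kutlu's example. Second, continuous arguments
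may exist while none of them is odd. The second obstruction already occurs for real
$f$, although such an $f$ is the uniform limit of the zero-free functions $f+i/n$.

\begin{Theorem}\label{th:cons}
Let $d\geqslant2$.
\begin{enumerate}
\item[$(i)$] A symmetric law belongs to $\overline{\QID}_d$ if and only if no path in
$\{f<0\}$ joins two opposite points $t$ and $-t$. A rotation invariant law belongs to
$\overline{\QID}_d$ if and only if $f\geqslant0$.
\item[$(ii)$] The class $\overline{\QID}_d$ is nowhere dense in the weak topology.
\item[$(iii)$] If $F^{*n}\in\overline{\QID}_d$ for an odd $n$, then
$F\in\overline{\QID}_d$. This fails for every even $n$.
\item[$(iv)$] There is a law $F\notin\overline{\QID}_d$ whose image under every linear
map $\R^d\to\R^k$ with $k<d$ belongs to $\overline{\QID}_k$.
\end{enumerate}
\end{Theorem}

For example, the uniform law on a cube belongs to $\overline{\QID}_d$, but for
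$d\geqslant2$ the uniform law on a ball does not.

We turn to discrete laws. An \textit{almost periodic function} on $\R^d$ is a uniform
limit of finite sums $\sum_x c_xe^{i\lng t,x\rng}$. Call $\lambda>0$
\textit{admissible} for $F$ if there are $\gamma\in\R^d$ and a real odd almost
periodic function $\theta$ such that
\begin{equation}\label{adm}
f(t)=|f(t)|\,e^{i\lng t,\gamma\rng+i\theta(t)}\quad\text{whenever}\quad
|f(t)|\geqslant\lambda.
\end{equation}
Let $\alpha(F)$ be the infimum of the admissible numbers. Every $\lambda>1$ is
admissible, so $\alpha(F)\leqslant1$. Put
$\dist(F,\QID_d):=\inf\{\|F-G\|\colon G\in\QID_d\}$, where $G$ need not be discrete.

\begin{Theorem}\label{th:TV}
Let $F$ be a discrete law on $\R^d$. Then $\dist(F,\QID_d)=0$ if and only if
$\alpha(F)=0$. If the atoms of $F$ lie in a $\Q$-linear subspace of $\R^d$ of finite
dimension $m\geqslant1$, then
\[
\alpha(F)\leqslant\dist(F,\QID_d)\leqslant(8C_m+1)\,\alpha(F),
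\]
where $C_m$ depends only on $m$ and is defined in \eqref{const} below.
\end{Theorem}

The estimate applies, in particular, to all lattice laws and all finitely supported
laws. We do not consider approximation in variation for continuous singular laws or
for laws of mixed type.

\section{Tools}

Let $\T^d:=\R^d/2\pi\Z^d$. For $x\in\T$ let $|x|$ be the distance to $0$, and for
$t\in\T^d$ put $|t|:=\max_k|t_k|$. The \textit{Wiener algebra} $A=A(\T^d)$ consists
of the functions
\[
h(t)=\sum_{l\in\Z^d}\hat h(l)e^{i\lng l,t\rng}\quad\text{with}\quad
\|h\|_A:=\sum_{l\in\Z^d}|\hat h(l)|<\infty.
\]
We have $\|h\|_\infty\leqslant\|h\|_A$, and convergence in $C^\infty(\T^d)$ implies
convergence in $A$. Let $A_+$ be the set of $h\in A$ with all $\hat h(l)\geqslant0$.
It is closed under sums and products, and $\|h\|_A=h(0)$ for $h\in A_+$. A function
$h$ is \textit{Hermitian} if $h(-t)=\overline{h(t)}$. We set $\sgn0:=0$ and
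\begin{equation}\label{const}
K_d:=64d^2+2^{d+4},\qquad C_d:=(K_d+2)^2.
\end{equation}

An odd argument easily gives a uniform approximation by functions without zeros. The
difficulty is to make the approximating functions positive definite. On the line one
can make the zero set of the imaginary part countable and then correct the real part
on that set. This argument goes back to Ibragimov (see \cite[Lemma 1]{KhTV}). In
higher dimensions the zero set is typically a union of hypersurfaces, and the real part
must be given a prescribed sign on each of them. The next theorem does this at a cost
that does not depend on their number or shape.

\begin{Theorem}\label{th:sign}
Let $v\in A$ and $w\in C(\T^d)$ be real functions without common zeros. Assume that
either
\begin{enumerate}
\item[\rm(I)] $v$ is even and $w$ is odd, or
\item[\rm(II)] $v$ is odd, $w$ is even, and $w(0)>0$.
\end{enumerate}
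Then for every $\e>0$ there are real functions $\tilde v,h\in A$, with the parities of
$v$ and $w$ respectively, such that $\|\tilde v-v\|_A<\e$, $\|h\|_A\leqslant K_d$, and
\[
h(t)\sgn w(t)\geqslant1\quad\text{whenever}\quad\tilde v(t)=0.
\]
In case {\rm(II)} one can take $h\in A_+$.
\end{Theorem}

This statement is related to the theory of Helson sets, that is, compact sets on which
every continuous function is the restriction of an element of $A$. Helson curves and
surfaces were constructed by Kahane \cite{Kahane}, McGehee and Woodward \cite{MW}, and
M\"uller \cite{Muller}; see also \cite{Korner} for thin zero sets on the circle. As in
the constructions of Helson curves, we use flat pieces at rationally independent
heights. To interpolate on them we use Riesz products with a small parameter, a
classical device in the theory of Sidon sets (see, e.g., \cite{Drury}).

Two applications of Theorem \ref{th:sign} give our main tool.

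\begin{Theorem}\label{th:remove}
Let $f\in A(\T^d)$, and let $g\in C(\T^d)$ be a function without zeros such that
$\|f-g\|_\infty<\lambda$.
\begin{enumerate}
\item[$(i)$] If $f$ and $g$ are Hermitian and $g(0)>0$, then there is $p\in A_+$ with
$\|p\|_A<C_d\lambda$ such that $f+p$ has no zeros.
\item[$(ii)$] If, in addition, $f$ is the characteristic function of a law $F$ on
$\Z^d$, then there is a finitely supported law $G\in\QID_d$ on $\Z^d$ with
$\|F-G\|<2C_d\lambda$.
\item[$(iii)$] For arbitrary complex $f$ and $g$ as above, there is
$\tilde f\in A(\T^d)$ without zeros such that $\|f-\tilde f\|_A<C_{d+1}\lambda$.
\end{enumerate}
\end{Theorem}

By Wiener's lemma, part $(iii)$ says that the distance from $f$ to the invertible
elements of $A(\T^d)$ is comparable to its distance to the invertible elements of
$C(\T^d)$, each measured in the norm of its algebra.

The last tool is needed only for the lower bound in Theorem \ref{th:TV}. For $d=1$ it
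is due to Khartov \cite[Theorem 2]{KhNec}. Our proof starts from an inequality used
in \cite{AK}.

\begin{Theorem}\label{th:part}
Suppose that $G\in\QID_d$ has an atom, and put
$g_0(t):=\sum_xG(\{x\})e^{i\lng t,x\rng}$. Then $\inf_t|g_0(t)|>0$.
\end{Theorem}

\section{Proofs}

\textbf{Proof of Theorem \ref{th:sign}.} We will construct a set $W$ of thin walls
and a function $h$ with $h\sgn w\geqslant1$ on $W$. Then we will move the zeros of
$v$ into $W$.

\textbf{1)} \textit{Parameters.} The set $Z:=\{v=0\}$ is compact and symmetric. If it
is empty, take $\tilde v=v$ and $h=0$. Otherwise choose $\delta\in(0,1)$ such that $w$
has no zeros within distance $2\delta$ of $Z$. Since cubes are connected,
\begin{equation}\label{samesign}
\sgn w(t)=\sgn w(b)\ne0\quad\text{if}\quad b\in Z,\ |t-b|\leqslant2\delta.
\end{equation}
Put $r:=\delta/(6d)$ and choose $b_1,\ldots,b_n\in Z$ such that the cubes
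$\{|t-b_j|<r\}$ cover $Z$. Let $J:=\{\pm1,\ldots,\pm n\}$, $b_{-j}:=-b_j$, and
\[
s_j:=\sgn w(b_j),\quad j\in J,\qquad U:=\bigcup_{j\in J}\{t\colon|t-b_j|<r\}.
\]
Decreasing $\e$, we may assume that $|v|\geqslant\e$ outside $U$. Put
$\Omega:=\{0,\pi\}^d$. In case (II) we have $\Omega\subset Z$, because $v$ is odd.

Choose real $y_1,\ldots,y_n$ such that $y_1,\ldots,y_n,\pi$ are linearly independent
over $\Q$, and put $y_{-j}:=-y_j$. The $3^n$ points $\sum_{j=1}^n\kappa_jy_j$,
$\kappa\in\{-1,0,1\}^n$, are distinct in $\T$. Fix $\rho\in(0,1)$ such that their
mutual distances are at least $2\rho$. Fix also a smooth real odd $2\pi$-periodic
function $\tau$ with
\[
\tau(x)=\pi-x,\qquad \rho/2\leqslant x\leqslant2\pi-\rho/2.
\]

None of these objects depends on the integer $N$, which will be chosen last. We always
assume that
\begin{equation}\label{Nlarge}
(\pi+\|\tau\|_\infty)/N\leqslant r.
\end{equation}
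For $j=1,\ldots,n$ choose $a_j\in\T^d$ with $|a_j-b_j|\leqslant\pi/N$ and
$Na_j=(y_j,\ldots,y_j)$ in $\T^d$. With $a_{-j}:=-a_j$, both relations hold for all
$j\in J$.

\textbf{2)} \textit{The function $h$.} For $c\in(0,1)$ the function
$\Delta_c(x):=\max\{1-|x|/c,0\}$ belongs to $A_+(\T)$. Hence the even functions
\[
\beta(t):=\prod_{k=1}^d\Delta_\delta(t_k),\qquad
\psi_k(t):=\beta(t)\Delta_\rho(Nt_k),\quad k=1,\ldots,d,
\]
belong to $A_+$. They take values in $[0,1]$ and vanish for $|t|\geqslant\delta$.
Moreover,
\begin{equation}\label{beta}
\beta(t)\geqslant1-d|t|/\delta\geqslant\tfrac12\quad\text{for}\quad|t|\leqslant3r.
\end{equation}
Put $\eta:=1/(8d)$. Let $z_j:=is_j$ in case (I) and $z_j:=s_j$ in case (II). Define
\begin{equation}\label{Riesz}
R_k(t):=\sum_{\kappa\in\{-1,0,1\}^n}
\Bigl(\prod_{j=1}^n\eta^{|\kappa_j|}z_j^{\kappa_j}\Bigr)\,
\psi_k\Bigl(t-\sum_{j=1}^n\kappa_ja_j\Bigr).
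\end{equation}
For every $l\in\Z^d$,
\[
\hat R_k(l)=\hat\psi_k(l)\prod_{j=1}^n
\Bigl(1+2\eta\re\bigl(z_je^{-i\lng l,a_j\rng}\bigr)\Bigr)\geqslant0,
\]
so $R_k\in A_+$. The term of \eqref{Riesz} with index $\kappa$ vanishes unless
$|Nt_k-\sum_j\kappa_jy_j|<\rho$. By the choice of $\rho$, at most one term is non-zero
at any given point. In particular, $\|R_k\|_A=R_k(0)=1$. Set
\[
H(t):=\begin{cases}
\displaystyle\sum_{k=1}^d\im R_k(t)&\text{in case (I)},\\[3mm]
\displaystyle\sum_{k=1}^dR_k(t)+\eta\sum_{\omega\in\Omega}
\bigl(\beta(t)+\beta(t-\omega)\sgn w(\omega)\bigr)&\text{in case (II)}.
\end{cases}
\]
In case (I) the function $H$ is real and odd, because each $R_k$ is Hermitian. In case
(II) the summand with index $\omega$ has Fourier coefficients
$\hat\beta(l)(1\pm1)\geqslant0$. So $H$ is real and belongs to $A_+$, and hence it is
even. In both cases $\|H\|_A\leqslant d+2^{d+1}\eta$.

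The terms of \eqref{Riesz} with $\sum_j|\kappa_j|\geqslant2$ contribute at most
$d\eta^2=\eta/8$ to $H(t)$ in absolute value. We call the other terms of $H$
principal. Since $s_{-j}=-s_j$ in case (I) and $s_{-j}=s_j$ in case (II), the
principal terms are
\[
\eta s_j\psi_k(t-a_j),\qquad j\in J,\quad k=1,\ldots,d,
\]
together with $\psi_k(t)$, $\eta\beta(t)$, and $\eta\beta(t-\omega)\sgn w(\omega)$ in
case (II). By \eqref{samesign}, and since $w(0)>0$ in case (II), each principal term
either vanishes at $t$ or has the sign of $w(t)$.

Let $W$ be the set of $t$ such that $\psi_k(t-a_j)\geqslant1/4$ for some $j\in J$ and
some $k$. In case (II) we add to $W$ all points within distance $r$ of $\Omega$. At
each point of $W$ some principal term has modulus at least $\eta/4$. Therefore
$H\sgn w\geqslant\eta/8=1/(64d)$ on $W$. The function $h:=64dH$ satisfies, for every
$N$ as in \eqref{Nlarge},
\begin{equation}\label{onW}
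\|h\|_A\leqslant K_d,\qquad h\sgn w\geqslant1\quad\text{on }W.
\end{equation}

\textbf{3)} \textit{Flattening between the walls.} Choose smooth real functions
$\chi_j$, $j\in J$, independent of $N$, such that $\chi_j$ is supported in
$\{|t-b_j|\leqslant2r\}$ and $\sum_j\chi_j=1$ on $U$. Replacing $\chi_j(t)$ by
$\frac12(\chi_j(t)+\chi_{-j}(-t))$, we arrange that $\chi_{-j}(-t)=\chi_j(t)$. Define
maps $\Phi_j\colon\T^d\to\T^d$ by
\[
\Phi_j(t):=t+\frac1N\bigl(\tau(Nt_1-y_j),\ldots,\tau(Nt_d-y_j)\bigr),\quad j\in J.
\]
For a smooth real function $\phi$ on $\T^d$ put
\begin{equation}\label{TN}
T_N\phi:=\Bigl(1-\sum_{j\in J}\chi_j\Bigr)\phi+\sum_{j\in J}(\chi_j\phi)\circ\Phi_j.
\end{equation}
Since $\Phi_{-j}(-t)=-\Phi_j(t)$, the operator $T_N$ preserves parity. We claim that
\begin{gather}
\|T_N\phi-\phi\|_A\to0\quad\text{as }N\to\infty,\label{conv}\\
T_N\phi\ \text{ takes finitely many values on }U\setminus W.\label{finite}
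\end{gather}

To prove \eqref{conv}, fix $j$ and consider the function of $(t,x)\in\T^{2d}$
\[
D_N(t,x):=(\chi_j\phi)\Bigl(t+\tfrac1N\bigl(\tau(x_1-y_j),\ldots,\tau(x_d-y_j)\bigr)
\Bigr)-(\chi_j\phi)(t).
\]
It tends to zero uniformly together with all its derivatives, and hence in
$A(\T^{2d})$. The substitution $x=Nt$ takes characters of $\T^{2d}$ to characters of
$\T^d$, so it does not increase the Wiener norm. It takes $D_N$ to
$(\chi_j\phi)\circ\Phi_j-\chi_j\phi$. Summing over $j$ gives \eqref{conv}.

To prove \eqref{finite}, let $t\in U\setminus W$. The first term of \eqref{TN}
vanishes at $t$. Suppose that $(\chi_j\phi)(\Phi_j(t))\ne0$. Then
$|\Phi_j(t)-b_j|\leqslant2r$, so $|t-a_j|\leqslant3r$ by \eqref{Nlarge}, and
$\beta(t-a_j)\geqslant1/2$ by \eqref{beta}. Since $t\notin W$, we get
$\Delta_\rho(Nt_k-y_j)<1/2$, that is, $|Nt_k-y_j|>\rho/2$, for every $k$. By the
definition of $\tau$,
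\[
N\Phi_j(t)=(y_j+\pi,\ldots,y_j+\pi)\quad\text{in }\T^d.
\]
This leaves only $N^d$ possibilities for $\Phi_j(t)$. So every term of \eqref{TN}
takes finitely many values on $U\setminus W$, which proves \eqref{finite}.

\textbf{4)} \textit{The function $\tilde v$.} Take a real trigonometric polynomial $q$
with the parity of $v$ and with $\|q-v\|_A<\e/3$. Put
\[
S:=\bigl(T_N(\sin t_1),\ldots,T_N(\sin t_d)\bigr).
\]
The vector $(\sin t_1,\ldots,\sin t_d)$ vanishes only on $\Omega$. By \eqref{conv}, we
can fix $N$ so large that $\|T_Nq-q\|_A<\e/3$ and $S(t)\ne0$ at all points at distance
at least $r$ from $\Omega$.

In case (I) put $\tilde v:=T_Nq+c$ with $c\in\R$. By \eqref{finite}, this function has
no zeros in $U\setminus W$ for all but finitely many $c$.

In case (II) put $\tilde v:=T_Nq+\lng c,S\rng$ with $c\in\R^d$. On $U\setminus W$ the
pair $(T_Nq,S)$ takes finitely many values, and $S\ne0$ there. So $\tilde v$ has no
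zeros in $U\setminus W$ when $c$ avoids finitely many affine hyperplanes.

In both cases we choose such a $c$ so small that $\|\tilde v-v\|_A<\e$. The function
$\tilde v$ has the parity of $v$. It has no zeros outside $U$, where
$|v|\geqslant\e$. Hence all its zeros lie in $W$, and \eqref{onW} completes the
proof.\quad$\Box$

\medskip
\textbf{Proof of Theorem \ref{th:remove}.} $(i)$ Replacing $g$ by a Fej\'er mean of
high order, we may assume that it is a trigonometric polynomial. Write $f=u+iv$ and
$g=a+ib$ with real functions $u,v,a,b$. Then $u,a$ are even and $v,b$ are odd. Put
$K:=K_d$.

Apply case (I) of Theorem \ref{th:sign} to the pair $(a,b)$ with
$\e=\min\{\lambda,a(0)\}$. We obtain an even function $\tilde a$ and an odd function
$h_1$ such that $\tilde a(0)>0$, $\|\tilde a-u\|_\infty<2\lambda$,
$\|h_1\|_A\leqslant K$, and $h_1\sgn b\geqslant1$ on $\{\tilde a=0\}$. Put
$v_1:=v+\lambda h_1$. On $\{\tilde a=0\}$ we have
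\[
v_1\sgn b\geqslant|b|-|v-b|+\lambda>0.
\]
Thus $v_1$ and $\tilde a$ have no common zeros.

Now apply case (II) to the pair $(v_1,\tilde a)$ with $\e=\lambda$. We obtain an odd
function $v_2$ and a real function $h_2\in A_+$ such that
\[
\|v_2-v\|_A<(K+1)\lambda,\qquad\|h_2\|_A\leqslant K,\qquad
h_2\sgn\tilde a\geqslant1\ \text{ on }\{v_2=0\}.
\]
The real odd function $v_2-v$ is the sum of a sine series. Choosing suitably one
frequency from each pair $\pm l$, we write it as $\sum_lc_l\sin\lng l,t\rng$ with
$c_l\geqslant0$ and $\sum_lc_l=\|v_2-v\|_A$. Define
\[
p_1(t):=\sum_lc_le^{i\lng l,t\rng},\qquad p:=p_1+(K+3)\lambda h_2.
\]
Then $p\in A_+$ and $\|p\|_A\leqslant(K^2+4K+1)\lambda<C_d\lambda$. We have
$\im(f+p)=v_2$, and on $\{v_2=0\}$
\[
\re(f+p)\sgn\tilde a\geqslant|\tilde a|-|u-\tilde a|-|p_1|+(K+3)\lambda>0.
\]
Hence $f+p$ has no zeros.

$(ii)$ The function $(f+p)/(1+p(0))$ is the characteristic function of a law $G'$ on
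$\Z^d$, and $\|F-G'\|\leqslant2p(0)<2C_d\lambda$. By compactness of $\T^d$, this
function is bounded away from zero. Let $G$ be the law $G'$ conditioned on a
sufficiently large finite set. Then $\|F-G\|<2C_d\lambda$, and the characteristic
function of $G$ is still bounded away from zero. By Theorem \ref{th:AK},
$G\in\QID_d$.

$(iii)$ We may assume that $g$ is smooth. After multiplying $f$ and $g$ by a suitable
character, we have $g=e^{\ell}$ with $\ell$ smooth on $\T^d$. Take a smooth function
$\chi\colon\T\to[0,1]$ supported in $(0,\pi)$ with $\chi(\pi/2)=1$. For a function
$\phi$ on $\T^d$, the function
\[
\phi^\sharp(t,x):=\chi(x)\phi(t)+\chi(-x)\overline{\phi(-t)}
\]
is Hermitian on $\T^{d+1}$, vanishes at the origin, and has the same uniform norm as
$\phi$. It belongs to $A(\T^{d+1})$ if $\phi\in A(\T^d)$. So $(i)$ applies to the
functions $e^{\ell^\sharp}+(f-g)^\sharp$ and $e^{\ell^\sharp}$ and gives
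$p\in A(\T^{d+1})$. Restricting to $x=\pi/2$, we see that
$\tilde f:=f+p(\,\cdot\,,\pi/2)$ is as required.\quad$\Box$

\medskip
\textbf{Proof of Theorem \ref{th:part}.} Let $g$ be the characteristic function of
$G$. Representation \eqref{Levy} gives
\[
\ln\frac{|g(t+y)g(t-y)|}{|g(t)|^2}=-\lng y,\Sigma y\rng+
2\int_{\R^d}\cos\lng t,x\rng\bigl(\cos\lng y,x\rng-1\bigr)\nu(dx).
\]
For fixed $y\in\R^d$ the right-hand side is bounded in $t$. Hence there is $M_y$ such
that
\begin{equation}\label{ratio}
|g(t+y)g(t-y)|\leqslant M_y|g(t)|^2,\quad t\in\R^d.
\end{equation}

We show that $g_0$ also satisfies \eqref{ratio}. Fix $t$, $y$, and $\e>0$. Since $g_0$
is almost periodic, the set of $s\in\R^d$ with
$\|g_0(\,\cdot+s)-g_0\|_\infty<\e$ has positive lower density. The function $g-g_0$ is
the Fourier transform of a finite measure without atoms. By Wiener's theorem, the
averages of $|g-g_0|^2$ over the cubes $[-T,T]^d$ tend to zero as $T\to\infty$. So we
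can choose $s$ in the above set with $|g-g_0|<\e$ at the three points $t+s$ and
$t+s\pm y$. The values of $g$ at these points differ from $g_0(t)$ and $g_0(t\pm y)$
by less than $2\e$. Applying \eqref{ratio} at $t+s$ and letting $\e\to0$ proves the
claim.

Extend $g_0$ continuously to the Bohr compactification $B$ of $\R^d$ (see
\cite[Section 1.8]{Rudin}). The image of $\R^d$ is dense in this compact group.
Therefore $B$ is connected, and the map $z\mapsto2z$ is onto, so that it preserves the
Haar measure $\mu$. Let $Z\subset B$ be the zero set of $g_0$ and let
$V:=B\setminus Z$. The set $V$ is open, symmetric, and contains $0$.

By continuity, \eqref{ratio} holds for $g_0$ at all $t\in B$. Thus for $z\in Z$ we
have $g_0(z+y)g_0(z-y)=0$ for all $y\in\R^d$, and then for all $y\in B$. Taking
$y=z+v$ with $v\in V$ gives $2z+v\in Z$. So the compact set $D:=\{2z\colon z\in Z\}$
satisfies
\[
D\subset D+V\subset Z.
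\]
On the other hand, $\mu(D)=\mu\{z\colon2z\in D\}\geqslant\mu(Z)$. Hence the open set
$(D+V)\setminus D$ has measure zero and is empty. It follows that $D=D+V$ is both open
and closed. Since $0\notin D$ and $B$ is connected, $D$ is empty. So $Z$ is empty, and
$\min_B|g_0|>0$.\quad$\Box$

\medskip
Below $\Arg$ denotes the principal value of the argument.

\medskip
\textbf{Proof of Theorem \ref{th:weak}.} The implications $(b)\to(a)\to(c)$ and
$(e)\to(a)$ are immediate. We prove $(c)\to(d)$, $(d)\to(b)$, and $(a)\to(e)$, in this
order.

\textbf{I.} Let $g_n$ be characteristic functions without zeros that converge to $f$.
The convergence is locally uniform. Each $g_n$ has a unique continuous argument
$\theta_n$ on $\R^d$ with $\theta_n(0)=0$, and by uniqueness $\theta_n$ is odd. Let
$E$ be a compact symmetric subset of $\{f\ne0\}$. For large $n$ we have $|g_n/f-1|<1$
on $E$, and then
\[
\theta_E:=\theta_n-\Arg(g_n/f)
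\]
is an odd argument of $f$ on $E$. In particular, the argument of $f$ has zero
increment along every closed path in $\{f\ne0\}$. Hence $f$ has a continuous argument
on each component $U$ of this open set.

If $U\ne-U$, we choose an argument on one of the components $U$, $-U$ and extend it to
the other by oddness. Suppose that $U=-U$. Take a path in $U$ from some point $t_0$ to
$-t_0$, and let $E$ be the union of this path and its reflection. The set $E$ is
connected, so there is a continuous argument $\theta$ on $U$ that equals $\theta_E$ on
$E$. The function $\theta(t)+\theta(-t)$ is continuous on $U$, takes values in
$2\pi\Z$, and vanishes at $t_0$. So it vanishes on $U$. This proves $(d)$.

\textbf{II.} Let $\theta$ be an odd argument of $f$ on $\{f\ne0\}$. For $L\in\N$
consider the characteristic function
\begin{equation}\label{fL}
f_L(t):=f(t)\prod_{k=1}^d\max\{1-|t_k|/L,0\},\quad t\in\R^d.
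\end{equation}
The characteristic function $s\mapsto f_L(Ls)$ is supported in $[-1,1]^d$. Let
$\varphi$ be the continuous function on $\T^d$ that equals it on $[-\pi,\pi]^d$. By
the inversion formula, the Fourier coefficients of $\varphi$ are values of a
continuous probability density, so they are non-negative. By Fej\'er's theorem their
sum is $\varphi(0)=1$. Thus $\varphi$ is the characteristic function of a law on
$\Z^d$.

Let $\lambda\in(0,1)$. The set $E:=\{|\varphi|\geqslant\lambda\}$ is a compact
symmetric subset of $(-1,1)^d$, and $s\mapsto\theta(Ls)$ is an odd argument of
$\varphi$ on $E$. Extend it to a continuous real function on $\T^d$ by Tietze's
theorem, and let $\Theta$ be the odd part of the extension. The function
\[
g:=\max\{|\varphi|,\lambda\}\,e^{i\Theta}
\]
is continuous and Hermitian, has no zeros, and satisfies $g(0)=1$. It equals $\varphi$
on $E$, so $\|\varphi-g\|_\infty\leqslant2\lambda$.

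Since $\lambda$ is arbitrary, Theorem \ref{th:remove}$(ii)$ gives a finitely supported
quasi-infinitely divisible law on $\Z^d$ whose characteristic function $g_L$ satisfies
$\|g_L-\varphi\|_\infty\leqslant1/L$. Then $g_L(t/L)$ is the characteristic function
of a finitely supported law from $\QID_d$, and
\[
|g_L(t/L)-f_L(t)|\leqslant1/L,\qquad t\in[-L,L]^d.
\]
Hence $g_L(t/L)\to f(t)$ for every $t$, which proves $(b)$.

\textbf{III.} Let $F$ be absolutely continuous and let $G_n\in\QID_d$ converge weakly
to $F$. Denote by $\Gamma_\sigma$ the centered Gaussian law with covariance matrix
$\sigma^2I$. The laws $G_n*\Gamma_\sigma$ belong to $\QID_d$, and their densities
converge pointwise to the density of $F*\Gamma_\sigma$. By Scheff\'e's theorem,
$\|G_n*\Gamma_\sigma-F*\Gamma_\sigma\|\to0$. Since $\|F*\Gamma_\sigma-F\|\to0$ as
$\sigma\to0$, we obtain $(e)$.\quad$\Box$

\medskip
\textbf{Proof of Theorem \ref{th:cons}.} We use condition $(d)$ of Theorem
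\ref{th:weak} throughout.

$(i)$ On a path along which $f<0$, a continuous argument is a constant odd multiple of
$\pi$. If the path joins $t$ and $-t$, the argument cannot be odd. If there is no such
path, the components of $\{f<0\}$ split into pairs $U\ne-U$. We put $\theta=\pi$ on
one member of each pair, $\theta=-\pi$ on the other, and $\theta=0$ on $\{f>0\}$. For
a rotation invariant law, $f$ is constant on the spheres centered at $0$. These spheres
are path connected, which gives the second assertion.

$(ii)$ The class is closed, so it suffices to show that its complement is dense. Given
$f$, define $f_L$ by \eqref{fL}. The characteristic function $u$ of the uniform law on
a centered ball is radial and takes negative values. Choose the radius so that $u<0$
on a centered sphere lying outside $[-L,L]^d$. The characteristic function
$(1-1/L)f_L+u/L$ is negative on that sphere, so it has no odd argument there. As
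$L\to\infty$, these functions converge to $f$.

$(iii)$ Let $n$ be odd and let $\Theta$ be an odd argument of $f^n$ on $\{f\ne0\}$.
The continuous Hermitian function $\zeta:=f|f|^{-1}e^{-i\Theta/n}$ satisfies
$\zeta^n=1$, so it never equals $-1$. Hence $\Theta/n+\Arg\zeta$ is an odd argument of
$f$. For even $n$ the uniform law on a centered ball is a counterexample by $(i)$.

$(iv)$ Let $c(x)\in\R^d$ consist of the first $d$ terms of the sequence
\[
\cos x,\ \sin x,\ \cos3x,\ \sin3x,\ \cos5x,\ \ldots
\]
Then $c(x+\pi)=-c(x)$. Let $D$ be the open Euclidean $\e$-neighborhood of this curve,
where $\e<1/4$. Take a smooth even function $\phi\geqslant0$ that is positive exactly
on $D$. The characteristic function $\max\{1-|t|,0\}^2$ on $\R$ corresponds to the
density $2(x-\sin x)/(\pi x^3)$. Therefore
$f_0(t):=\prod_k\max\{1-2|t_k|,0\}^2$ corresponds to a density bounded below by a
positive multiple of $\prod_k(1+x_k^2)^{-1}$. The Fourier transform of $\phi$ is real
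and rapidly decreasing, so $f:=f_0-\delta\phi$ is a characteristic function for small
$\delta>0$. Since $f_0=0$ on $D$, we have $\{f<0\}=D$. By $(i)$, the corresponding law
$F$ is not in $\overline{\QID}_d$.

The image of $F$ under a linear map $M\colon\R^d\to\R^k$ has the characteristic
function $f(M^{T}s)$. Suppose that $k<d$ and that this image is not in
$\overline{\QID}_k$. Then $k\geqslant2$ and, by $(i)$, some path in $D$ joins two
opposite points and lies in the hyperplane orthogonal to a unit vector $\xi$. Along
this path the polar angle of the first two coordinates covers an interval $I$ of
length $\pi$. A point of $D$ with polar angle $x$ is within $O(\e)$ of $c(x)$, with a
constant depending only on $d$. So $\lng\xi,c(x)\rng=O(\e)$ on $I$. But
$\int_I\lng\xi,c(x)\rng^2dx=\pi/2$ for every unit vector $\xi$. This is a
contradiction if $\e$ was chosen small enough.\quad$\Box$

\medskip
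\textbf{Proof of Theorem \ref{th:TV}.} \textbf{1)} We show that
$\alpha(F)\leqslant\dist(F,\QID_d)$ for every discrete $F$. Since
$\alpha(F)\leqslant1$, it suffices to prove that $\lambda$ is admissible whenever
$\|F-G\|<\lambda\leqslant1$ for some $G\in\QID_d$. Such a law $G$ has an atom, for
otherwise $\|F-G\|=2$. Let $g_0$ be as in Theorem \ref{th:part}. Then
$\inf|g_0|>0$ and, because $F$ is discrete,
\[
\|f-g_0\|_\infty\leqslant\|F-G\|<\lambda.
\]
Theorem \ref{th:AK}, applied to $g_0/g_0(0)$, shows that $g_0$ has the argument
$\lng t,\gamma\rng+\theta_0(t)$, where $\theta_0(t)=\sum_uc_u\sin\lng t,u\rng$ is odd
and almost periodic. The function
\[
\zeta:=\frac{(g_0-f)\bar f}{\max\{|f|,\lambda\}^2}
\]
is Hermitian and almost periodic, and $\|\zeta\|_\infty<1$. So
$\theta:=\theta_0-\Arg(1+\zeta)$ is odd and almost periodic. On
$\{|f|\geqslant\lambda\}$ we have $1+\zeta=g_0/f$, which gives \eqref{adm}.

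\textbf{2)} Let $V\subset\R^d$ be any $\Q$-linear subspace of finite dimension
$m\geqslant1$. We will show that
\begin{equation}\label{upper}
\dist(F,\QID_d)\leqslant2F(\R^d\setminus V)+(8C_m+1)\,\alpha(F).
\end{equation}
This implies the remaining assertions. If $V$ contains all atoms of $F$, it is the
required upper bound. If $\alpha(F)=0$, the last term vanishes for every $V$, and
$F(\R^d\setminus V)$ can be made arbitrarily small.

Let $\lambda$ be admissible, with $\gamma$ and $\theta$ as in \eqref{adm}. The function
\[
g(t):=\max\{|f(t)|,\lambda\}\,e^{i\lng t,\gamma\rng+i\theta(t)}
\]
is Hermitian and almost periodic. It satisfies $|g|\geqslant\lambda$,
$g(0)\geqslant\lambda$, and $\|f-g\|_\infty\leqslant2\lambda$. Choose a finite sum
$q(t)=\sum_xq_xe^{i\lng t,x\rng}$ with $\|g-q\|_\infty\leqslant\lambda/2$. Passing to
$\frac12(q(t)+\overline{q(-t)})$, we may assume that all $q_x$ are real. Choose also a
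finitely supported law $F_1$ with $\|F-F_1\|\leqslant\lambda$, and let $f_1$ be its
characteristic function. Then
\begin{equation}\label{q}
|q|\geqslant\lambda/2,\qquad q(0)>0,\qquad\|f_1-q\|_\infty<4\lambda.
\end{equation}

Let $P\colon\R^d\to V$ be a $\Q$-linear projection. Let $X$ be the finite set formed
by the atoms of $F_1$ and the frequencies of $q$. Clearing denominators, we find a
basis $v_1,\ldots,v_m$ of $V$ in which all points of $P(X)$ have integer coordinates.
Denote by $\Pi x\in\Q^m$ the coordinate vector of $Px$, and define trigonometric
polynomials on $\T^m$ by
\[
\varphi(s):=\sum_{x\in X}F_1(\{x\})e^{i\lng s,\Pi x\rng},\qquad
\psi(s):=\sum_{x\in X}q_xe^{i\lng s,\Pi x\rng}.
\]
For each $s\in\R^m$ the map $x\mapsto e^{i\lng s,\Pi x\rng}$ is a character of the
group $\R^d$, possibly discontinuous. By Kronecker's theorem (see
\cite[Section 1.8]{Rudin}), every such character can be approximated on a finite set
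by the characters $x\mapsto e^{i\lng t,x\rng}$, $t\in\R^d$. Hence \eqref{q} yields
\[
|\psi|\geqslant\lambda/2,\qquad\psi(0)=q(0)>0,\qquad
\|\varphi-\psi\|_\infty<4\lambda.
\]
(A transfer of this kind to a torus is used in \cite{AK}.)

The function $\psi$ is Hermitian, and $\varphi$ is the characteristic function of the
image law $\Pi F_1$ on $\Z^m$. By Theorem \ref{th:remove}$(ii)$, there is
$G_1\in\QID_m$ with $\|\Pi F_1-G_1\|<8C_m\lambda$. The linear map
$k\mapsto\sum_jk_jv_j$ from $\R^m$ to $\R^d$ takes $\Pi F_1$ to $PF_1$, and it takes
$G_1$ to a law $G\in\QID_d$. Passing to images of discrete measures does not increase
the total variation. Therefore
\begin{align*}
\|F-G\|&\leqslant\|F-PF\|+\|PF-PF_1\|+\|PF_1-G\|\\
&\leqslant2F(\R^d\setminus V)+\lambda+8C_m\lambda.
\end{align*}
Taking the infimum over admissible $\lambda$ proves \eqref{upper}.\quad$\Box$

\end{document}
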